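\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rtp}{R_{\mathrm{tp}}}

\title{\large\bf Optimal shapes of locally compact thick strings:\\
minimality and rigidity of the tight helix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2000, Maritan, Micheletti, Trovato and Banavar found in simulations that
the thickest string whose short subarcs all have a small radius of gyration is
a helix with pitch-to-radius ratio $2.512$. We prove that this helix is indeed
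the unique optimum among all doubly infinite curves in $\R^n$, $n\ge3$,
whenever the subarcs are at most $\ell_*\approx6.44$ times as long as the
thickness. This is about $1.1$ turns of the helix. A restriction of this kind
is necessary in every dimension, and $\ell_*$ is the exact threshold for
$n\ge5$. The same helix minimizes the largest distance between points a given
arclength apart, precisely up to the arclength at which it touches itself.
Long finite strings that are nearly optimal are nearly helical away from their
ends.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How should a long rope be arranged if each short piece of it is to be as
compact as possible? Maritan, Micheletti, Trovato and Banavar \cite{MMTB}
studied this question numerically, as an idealization of the folding of
polymers. Their optimal strings were helices of one particular shape, and they
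observed the same geometry in the helices of proteins. The purpose of this
paper is to prove that this helix is optimal, without assuming any symmetry or
periodicity of its competitors.

Fix $n\ge3$. A \emph{string} is an injective $C^1$ curve
$\gamma\colon I\to\R^n$, parametrized by arclength on an interval $I$. It is
\emph{doubly infinite} if $I=\R$. Its \emph{thickness} is the infimum of its
tangent-point radii,
\[
\triangle[\gamma]=\inf_{s\ne t}\rtp(s,t),\qquad
\rtp(s,t)=\frac{|\gamma(t)-\gamma(s)|^2}
{2\dist\bigl(\gamma(t),\,\gamma(s)+\R\gamma'(s)\bigr)} .
\]
The \emph{radius of gyration} $G_\ell(\gamma,s)$ of the subarc of length
$\ell$ centered at $s$ is the root mean square distance of its points from
their barycenter. Thus,
\begin{equation}\label{gyr}
G_\ell(\gamma,s)^2=\frac1{2\ell^2}\int_{-\ell/2}^{\ell/2}
\int_{-\ell/2}^{\ell/2}|\gamma(s+v)-\gamma(s+w)|^2\,dv\,dw .
\end{equation}
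More generally, a \emph{local energy} is an expression
\begin{equation}\label{energy}
E(\gamma,s)=\iint|\gamma(s+v)-\gamma(s+w)|^2\,d\nu(v,w),
\end{equation}
where $\nu$ is a finite positive measure on $\R^2$ which has compact support
and is invariant under $(v,w)\mapsto(-v,-w)$. Besides \eqref{gyr}, examples
are the squared end-to-end distance of a subarc, and the squared radius of
gyration of finitely many beads spaced equally along the string.

To describe the helix, let $\theta$ be the only solution in $(3\pi/2,2\pi)$ of
\begin{equation}\label{theta}
2-2\cos\theta-\theta\sin\theta=4\Bigl(1-\frac{\sin\theta}{\theta}\Bigr)^2,
\qquad\text{and put}\quad a=\Bigl(1-\frac{\sin\theta}{\theta}\Bigr)^{-1}.
\end{equation}
One has $\theta\approx5.279$ and $a\approx0.862$. The \emph{tight helix} is
\[
h(s)=\Bigl(a\cos\frac s{\sqrt a},\ a\sin\frac s{\sqrt a},\
\sqrt{1-a}\,s\Bigr)\in\R^3\subset\R^n .
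\]
Its curvature and its thickness equal $1$, and its pitch-to-radius ratio is
$2\pi\sqrt{(1-a)/a}\approx2.512$. One turn has length
$2\pi\sqrt a\approx5.83$. The unit tube around $h$ touches itself, since
$|h(s+u_0)-h(s)|=2$ for
\[
u_0=\theta\sqrt a\approx4.90 .
\]
Local energies are constant along $h$, so we write $E(h)$ and $G_\ell(h)$.
Congruence always allows reflections.

\begin{theorem}[\textbf{Universal optimality at short range}]\label{thm:univ}
Let $E$ be a local energy with $|v-w|\le u_0$ on the support of $\nu$, and
with $\nu\{0<|v-w|<u_0\}>0$. Then each doubly infinite string with
$\triangle[\gamma]\ge1$ satisfies
\[
\sup_{s}E(\gamma,s)\ge E(h),
\]
with equality if and only if $\gamma$ is congruent to $h$. Moreover, among
these strings,
\begin{equation}\label{chords}
\min_\gamma\,\sup_s|\gamma(s+u)-\gamma(s)|=
\begin{cases}|h(u)-h(0)|&\text{for }0<u\le u_0,\\ 2&\text{for }u\ge u_0,\end{cases}
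\end{equation}
and $h$ does not attain this minimum when $u>u_0$.
\end{theorem}

So a single curve makes the chords of all arcs of length up to $u_0$ as short
as they can be. For the radius of gyration one can go further, beyond a full
turn, because the gain on short chords outweighs the loss on long ones.

\begin{theorem}[\textbf{Least radius of gyration}]\label{thm:gyr}
Let $\ell_*\approx6.44$ be the constant defined in \eqref{lstar}, and let
$0<\ell\le\ell_*$. Then each doubly infinite string with
$\triangle[\gamma]\ge1$ satisfies
\[
\sup_s G_\ell(\gamma,s)\ge G_\ell(h),
\]
with equality if and only if $\gamma$ is congruent to $h$.
\end{theorem}

In \cite{MMTB} the problem is posed the other way round, for chains of beads:
one bounds the local radius of gyration and maximizes the thickness. A
straight segment of length $\ell$ has radius of gyration
$\ell/\sqrt{12}\approx0.289\,\ell$, so only smaller bounds are of interest.

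\begin{corollary}[\textbf{The thickest compact string}]\label{cor}
Let $0.172\,\ell\le R<\ell/\sqrt{12}$. Among all doubly infinite strings with
$G_\ell(\gamma,s)\le R$ for all $s$ there is, up to congruence, exactly one of
maximal thickness. It is a dilated copy of the tight helix.
\end{corollary}

Simulations deal with finite strings. The next result says that their ends
only produce a boundary layer.

\begin{theorem}[\textbf{Long strings}]\label{thm:finite}
Let $E$ be as in Theorem~\ref{thm:univ}, or let $E=G_\ell^2$ with
$\ell\le\ell_*$. Consider strings $\gamma\colon[0,L]\to\R^n$ with
$\triangle[\gamma]\ge1$, and regard $E(\gamma,\cdot)$ as a function on the
interval of those $s$ for which it is defined.
\begin{enumerate}
\item[\rm(i)] There is a constant $C=C(E)$ such that, for $L\ge C$, the mean
of $E(\gamma,\cdot)$ is at least $E(h)-C/L$ and its maximum is at least
$E(h)-C/L^2$.
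\item[\rm(ii)] For each $\varepsilon>0$ there is a
$\delta=\delta(\varepsilon,E,n)>0$ such that, if
$E(\gamma,\cdot)\le E(h)+\delta$, then every subarc of length
$1/\varepsilon$ with parameters in $[1/\delta,L-1/\delta]$ is
$\varepsilon$-close in $C^1$ to an arc congruent to a piece of $h$.
\end{enumerate}
\end{theorem}

Arcs of $h$ are themselves competitors, so (ii) applies to every optimal
string of a given length. Finally, the subarcs in Theorem~\ref{thm:gyr} cannot
be much longer.

\begin{theorem}[\textbf{Limits of optimality}]\label{thm:limits}
Suppose that $n\ge5$ and $\ell>\ell_*$, or that $n\ge3$ and $\ell\ge8.4$. Then
some doubly infinite string in $\R^n$ has $\triangle[\gamma]\ge1$ and
$\sup_sG_\ell(\gamma,s)<G_\ell(h)$.
\end{theorem}

For $n=3,4$ we do not decide whether $h$ is optimal in the remaining range
$\ell_*<\ell<8.4$. Neither do we identify the minimizers of the radius of
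gyration where $h$ is not optimal.

\medskip

The findings of \cite{MMTB} were discussed by Stasiak and Maddocks \cite{SM}
and became part of the tube picture of proteins; see Banavar et al.\
\cite{BHMST}. Przyby\l{} and Piera\'nski \cite{PP} derived the parameters of
$h$ analytically, and \eqref{theta} is equivalent to their equations. They
also observed numerically that $h$ has the shortest chords among closely
packed helices. Snir and Kamien \cite{SK} found the same helix in a model of
tubes in a crowded solvent. The analytical comparisons in these papers are
made within the family of circular helices. To our knowledge, the optimality
found in \cite{MMTB} has not been proved among arbitrary curves, for any
length of the subarcs.

The simulations use the thickness of Gonzalez and Maddocks \cite{GM}, the
infimum of the circumradii of triples of points. Tangent-point radii are
limits of circumradii, so that thickness is at most $\triangle[\gamma]$, and
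for $h$ the two agree \cite{MMTB,PP}. The optimality and uniqueness of $h$
therefore hold for that notion as well.

Our method has two ancestors. Sharp \emph{upper} bounds for the mean squared
chord of a closed curve go back to L\"uk\H{o} \cite{Lu}. They were proved with
Fourier series, in the manner of Hurwitz, by Abrams, Cantarella, Fu, Ghomi and
Howard \cite{ACFGH} and by Exner, Harrell and Loss \cite{EHL}. We need
\emph{lower} bounds, and obtain them by linear programming duality, with
multipliers found by Hermite interpolation. For point configurations this idea
was used by Yudin \cite{Yu} and by Cohn and Kumar \cite{CK}, from whom we also
borrow the term `universal optimality'.

\medskip

Here is the plan of the proof. We use only two consequences of
$\triangle[\gamma]\ge1$, both recalled in Section~\ref{sec:thick}: the
curvature is at most $1$, and chords of arcs of length $u_0$ have length at
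least $2$. The averages of $E$, of the squared curvature and of that squared
chord are linear functionals of the power spectrum of $\gamma'$. For the helix
this spectrum sits at two frequencies. We combine the three functionals and
the total mass of the spectrum so that the resulting symbol vanishes to second
order at both frequencies.

Everything then depends on the sign of the symbol at all other frequencies. In
Section~\ref{sec:interp} we reduce this question, for all chords up to $u_0$
at once, to the convexity of one plane arc. Section~\ref{sec:spec} turns the
sign into optimality and rigidity. Uniqueness requires some care, since a
defect of finite length is invisible in averages; it follows because a cut-off
at scale $L$ costs only $O(1/L)$. Section~\ref{sec:gyr} treats the radius of
gyration, and Section~\ref{sec:comp} constructs the competitors of
Theorem~\ref{thm:limits}. The only numerical input is a short list of values
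of explicit functions.

\section{Thick strings and helices}\label{sec:thick}

\subsection{Curvature and self-distance}

The following description of thickness is well known for closed curves; compare
\cite{LSDR,GM}. We include a proof for the open strings that we need.

\begin{lemma}\label{lem:thick}
Let $\Delta>0$. A string $\gamma\colon I\to\R^n$ with
$\triangle[\gamma]\ge\Delta$ has these properties:
\begin{enumerate}
\item[\rm(a)] $\gamma'$ is Lipschitz, and $|\gamma''|\le1/\Delta$ a.e.;
\item[\rm(b)] $|\gamma(t)-\gamma(s)|\ge2\Delta$ whenever $t\ge s+\pi\Delta$
and $s,\,t+\pi\Delta\in I$.
\end{enumerate}
Conversely, a unit speed curve $\gamma\colon\R\to\R^n$ satisfying {\rm(a)} and
{\rm(b)} is a string with $\triangle[\gamma]\ge\Delta$.
\end{lemma}

\begin{proof}
Let $\Delta=1$, fix $s$, and put $r(t)=|\gamma(t)-\gamma(s)|$. The angles
which the chord makes with $\gamma'(s)$ and $\gamma'(t)$ have sines at most
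$r/2$, and both are acute if $t$ is near $s$. Hence
$\limsup_{t\to s}|\gamma'(t)-\gamma'(s)|/|t-s|\le1$ for every $s$, which gives
(a).

For $t>s$, the derivative $r'(t)$ is the cosine of the second angle, so
$r'^2\ge1-r^2/4$. As long as $r<2$, therefore, $r'$ keeps its sign and
$2\arcsin(r/2)$ changes with speed at least $1$. Thus $r(t_1)=2$ for some
$t_1\le s+\pi$. If $r(t)<2$ for some $t>t_1$, then $r(t_2)<2$ and $r'(t_2)<0$
for some $t_2\in(t_1,t]$. From there $r$ decreases to $0$ before $t_2+\pi$,
which contradicts injectivity. This proves (b).

For the converse, note that (a) implies
$\langle\gamma'(v),\gamma'(w)\rangle\ge\cos(v-w)$ for $|v-w|\le\pi$.
Projecting a chord onto the tangent at the middle of its arc, we get
\begin{equation}\label{schur}
r(t)\ge2\sin\frac{|t-s|}2\qquad\text{for }|t-s|\le\pi .
\end{equation}
Together with (b) this gives injectivity. If $|t-s|\ge\pi$, then
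$\rtp(s,t)\ge r/2\ge1$. Otherwise, let $z=\gamma(s)+e$ for a unit vector
$e\perp\gamma'(s)$, and let $f=\frac12(|\gamma-z|^2-1)$. Then $f(s)=f'(s)=0$
and $f''\ge1-|\gamma-z|\ge-f$ a.e. Consequently,
\[
f(t)=\int_s^t\sin(t-v)\,(f''+f)(v)\,dv\ge0 .
\]
As $e$ was arbitrary, this says that $\rtp(s,t)\ge1$.
\end{proof}

\subsection{Helices in self-contact}

Three functions will be used throughout:
\[
g(u)=\frac{2-2\cos u}{u^2},\qquad S(u)=\frac{\sin u}{u},\qquad
P(u)=u^2+u\sin u+4\cos u-4,
\]
with $g(0)=S(0)=1$. The function $P$ vanishes to order six at $0$, and
\begin{gather}
P''=2-2\cos u-u\sin u=4\sin\tfrac u2\,\bigl(\sin\tfrac u2-\tfrac u2\cos\tfrac u2\bigr),
\label{P2}\\
P'''=\sin u-u\cos u,\qquad P''''=u\sin u,\qquad P''''+2P''+P=u^2,\label{P4}\\
g'=-\frac{2P''}{u^3},\qquad S'=-\frac{P'''}{u^2},\qquad g-S=\frac{P''}{u^2}.
\label{gS}
\end{gather}
In particular, $P''>0$ on $(0,2\pi)$ and $P''\le0$ on $[2\pi,7]$. Since also
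$P'\ge u-3$, both $P$ and $P'$ are positive on $(0,\infty)$. On $(0,2\pi)$ the
function $P'''$ changes sign once, at a point of $(\pi,3\pi/2)$, so $S$ first
decreases and then increases there.

On $[3\pi/2,2\pi]$ the function $P''-4(1-S)^2$ has the negative derivative
$P'''\cdot\bigl(1-8(1-S)/u^2\bigr)$. Its values at $5.278$ and $5.28$ are
approximately $0.0021$ and $-0.0028$. So \eqref{theta} has exactly one
solution, and
\begin{equation}\label{numtheta}
5.278<\theta<5.28,\qquad 0.862<a<0.8623 .
\end{equation}
For $\vartheta\in[\theta,2\pi)$ put $a_\vartheta=(1-S(\vartheta))^{-1}$ and
\[
H_\vartheta(s)=\bigl(\sqrt{a_\vartheta}\,e^{is},\ \sqrt{1-a_\vartheta}\,s\bigr)
\in\C\times\R,\qquad
\Delta_\vartheta=\tfrac12\sqrt{a_\vartheta P''(\vartheta)} .
\]

\begin{lemma}\label{lem:helix}
The helix $H_\vartheta$ has thickness $\Delta_\vartheta$, and
$|H_\vartheta(s+\vartheta)-H_\vartheta(s)|=2\Delta_\vartheta$. For
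$H:=H_\theta$ the thickness is $1/\sqrt a$, and $|H(u)-H(0)|^2>4/a$ for all
$u\ge\pi/\sqrt a$ other than $\theta$.
\end{lemma}

\begin{proof}
The squared chord of an arc of length $u$ is
$d(u)=a_\vartheta\bigl(2-2\cos u-S(\vartheta)u^2\bigr)$. Thus
$d(\vartheta)=4\Delta_\vartheta^2$ and
$d'(u)=2a_\vartheta u\,(S(u)-S(\vartheta))$. So $d$ increases, then decreases
until $\vartheta$, and increases again until $2\pi$. Beyond that,
$d(u)\ge(1-a_\vartheta)u^2\ge d(2\pi)$.

The curvature $\sqrt{a_\vartheta}$ is at most $1/\Delta_\vartheta$, because
$P''\le4(1-S)^2$ on $[\theta,2\pi)$, and equality holds for
$\vartheta=\theta$. By \eqref{schur} we have
$d(\pi\Delta_\vartheta)\ge4\Delta_\vartheta^2$. Hence (a) and (b) of
Lemma~\ref{lem:thick} hold. The thickness is not larger than
$\Delta_\vartheta$, since $d'(\vartheta)=0$ gives
$\rtp(0,\vartheta)=\Delta_\vartheta$. The last claim follows from the shape of
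$d$ and from $d(\pi/\sqrt a)>4.9>4/a$ for $\vartheta=\theta$.
\end{proof}

\noindent\textbf{Normalization.} From now on we dilate all strings, and their
parameters, by $1/\sqrt a$. The tight helix becomes $H$, whose angular
frequency is $1$. The arclength $u_0$ becomes $\theta$, and $\ell$ becomes
$\lambda=\ell/\sqrt a$. We call a string \emph{thick} if
$\triangle[\gamma]\ge1/\sqrt a$, and we write
\[
D_u(s)=\bigl|\gamma(s+\tfrac u2)-\gamma(s-\tfrac u2)\bigr|^2 .
\]
By Lemma~\ref{lem:thick}, a thick string satisfies
\begin{equation}\label{two}
|\gamma''|^2\le a\quad\text{a.e.},\qquad D_\theta(s)\ge\frac4a ,
\end{equation}
the latter for all $s$ at distance at least $7$ from the ends of $I$. For $H$
both are equalities.

\section{Interpolation, a convex arc, and monotone quotients}\label{sec:interp}

On a circle of curvature $k$, an arc of length $u$ has the squared chord
$u^2g(ku)$. We interpolate this function of $k$ at $0$ and $\pm1$. The
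remainder involves
\begin{equation}\label{Q}
Q_k(u)=\int_0^uP(u-v)\,\frac{\sin kv}{k}\,dv ,
\end{equation}
the solution of $Q''+k^2Q=P$ with $Q(0)=Q'(0)=0$. For $k=0$ the fraction is
read as $v$. Primes always denote derivatives in $u$.

\begin{lemma}\label{lem:interp}
For all $u\ge0$ and $k\in\R$,
\begin{equation}\label{interp}
u^2g(ku)=P''''+(2-k^2)P''+(k^2-1)^2P-k^2(k^2-1)^2Q_k .
\end{equation}
\end{lemma}

\begin{proof}
Both sides and their first derivatives vanish at $u=0$. The operator
$\partial_u^2+k^2$ sends the left side to $2$. It sends the right side to
$P^{(6)}+2P''''+P''$, which equals $2$ by \eqref{P4}.
\end{proof}

The next lemma is the heart of the matter. It says that the curve
$z\mapsto(g(z),S(z))$, $z\ge0$, lies above each tangent line of its initial
arc $0<z<2\pi$.

\begin{lemma}[A convex arc]\label{lem:convex}
Let $0<u<2\pi$ and $m(u)=S'(u)/g'(u)=uP'''(u)/(2P''(u))$. Then
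\[
S(z)-S(u)>m(u)\,\bigl(g(z)-g(u)\bigr)\qquad\text{for all }z\ge0,\ z\ne u .
\]
\end{lemma}

\begin{proof}
With $t=u/2\in(0,\pi)$, formula \eqref{P2} gives
\[
2m(u)=t\cot t+\frac{t^2}{1-t\cot t},\qquad\text{where}\quad
\frac{1-t\cot t}{t^2}=\sum_{j\ge1}\frac2{j^2\pi^2-t^2}.
\]
Both terms of $2m$ decrease strictly. Since $g'<0$ on $(0,2\pi)$, the
difference of the two sides in the lemma is, for $z\le2\pi$,
\[
\int_u^z\bigl(m(v)-m(u)\bigr)\,g'(v)\,dv>0 .
\]
If $z>2\pi$, then $0\le g(z)<g(\pi)$, so $g(z)=g(z_0)$ for some
$z_0\in(\pi,2\pi]$. The identity $S(z)^2=g(z)\bigl(1-z^2g(z)/4\bigr)$ shows
that $|S(z)|\le|S(z_0)|=-S(z_0)$. Hence $S(z)\ge S(z_0)$, strictly unless
$z_0=2\pi$. The claim for $z$ now follows from the case already proved.
\end{proof}

We shall use the monotone form of l'Hospital's rule. If
$f_1(0)=f_2(0)=0$, $f_2'>0$, and $f_1'/f_2'$ increases strictly on an interval
$(0,u_1)$, then $f_1/f_2$ increases strictly there and is smaller than
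$f_1'/f_2'$.

\begin{lemma}[Monotone quotients]\label{lem:mono}
Let $k\ge0$, $k\ne1$. On $(0,2\pi)$ the three quotients in
\[
0<\frac{Q_k}{P}<\frac{Q_k'}{P'}<\frac{Q_k''}{P''}
\]
satisfy these inequalities and increase strictly. Moreover, $P''/P$ decreases
strictly on $(0,2\pi)$.
\end{lemma}

\begin{proof}
Subtract from \eqref{interp} the same identity for $k=1$, and use
$P-k^2Q_k=Q_k''$. This yields
\[
(k^2-1)^2\,\frac{Q_k''}{P''}=k^2-1+\frac{u^2}{P''}\,\bigl(g(ku)-g(u)\bigr).
\]
By \eqref{gS} we have $zg'(z)=2(S(z)-g(z))$. So the derivative of the right
side is
\[
\frac{2u}{P''}\,\Bigl[S(ku)-S(u)-m(u)\bigl(g(ku)-g(u)\bigr)\Bigr],
\]
which is positive by Lemma~\ref{lem:convex}. Now apply l'Hospital's rule
twice, and note that $|Q_k|\le u^2P/2$, so that $Q_k/P\to0$ as $u\to0$. The
last statement is the case $k=0$, where $Q_0''=P$.
\end{proof}

We eliminate the term $(k^2-1)^2P$ from \eqref{interp} by means of the same
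identity at $u=\theta$. The result is
\begin{equation}\label{master}
u^2g(ku)=A(u)+\frac{P(u)}{P(\theta)}\,\theta^2g(k\theta)-B(u)\,k^2
+k^2(k^2-1)^2Z_k(u),
\end{equation}
where
\[
A(u)=u^2-\frac{\theta^2}{P(\theta)}P(u),\quad
B(u)=P''(u)-\frac{P''(\theta)}{P(\theta)}P(u),\quad
Z_k(u)=\frac{Q_k(\theta)}{P(\theta)}P(u)-Q_k(u).
\]
The functions $B$ and $Z_k$ vanish at $0$ and at $\theta$, and
Lemma~\ref{lem:mono} gives
\begin{equation}\label{signs}
B(u)>0\quad\text{and}\quad Z_k(u)>0\qquad\text{for }0<u<\theta,\ |k|\ne1 .
\end{equation}

\section{From chords to frequencies: optimality and rigidity}\label{sec:spec}

\subsection{An identity for the excess energy}

Let $E$ be a local energy, and let $\sigma$ be the image of its measure $\nu$
under $(v,w)\mapsto|v-w|$. Put
\[
b=\int B\,d\sigma,\qquad c=\int\frac{P}{P(\theta)}\,d\sigma\ge0,\qquad
F(k)=k^2(k^2-1)^2\int Z_k\,d\sigma .
\]
The function $F$ is smooth and even. Integrating \eqref{master}, we obtain
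\begin{equation}\label{symbol}
\int u^2g(ku)\,d\sigma(u)=\int A\,d\sigma+c\,\theta^2g(k\theta)-bk^2+F(k).
\end{equation}
The squared chords of $H$ are $(1-a)u^2+au^2g(u)$. Hence \eqref{symbol}, taken
at $k=0$ and $k=1$ with weights $1-a$ and $a$, gives
\begin{equation}\label{EH}
E(H)=\int A\,d\sigma+\frac{4c}a-ba .
\end{equation}

Fix $M\ge7$ such that $\nu$ is supported in $[-M,M]^2$. For a real function
$\chi\in C_c^2(\R)$ let
\[
e(\chi)=\int\bigl(\chi'^2+|(\chi^2)''|\bigr)\,ds .
\]
The point of the next lemma is that the error contains no term of first order
in the derivatives of $\chi$, just as in the IMS localization formula for
Schr\"odinger operators.

\begin{lemma}[Excess identity]\label{lem:excess}
Let $\gamma\colon I\to\R^n$ be a thick string, and let $\chi$ be supported in
$I$, at distance at least $3M$ from its ends. Put
$d\mu=\frac1{2\pi}|\widehat{\chi\gamma'}(k)|^2\,dk$. Then
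\begin{equation}\label{excess}
\begin{split}
\int\chi^2\bigl(E(\gamma,s)-E(H)\bigr)\,ds
={}&c\int\chi^2\Bigl(D_\theta-\frac4a\Bigr)ds
+b\int\chi^2\bigl(a-|\gamma''|^2\bigr)\,ds\\
&+\int F\,d\mu+O(e(\chi)),
\end{split}
\end{equation}
where the implied constant depends only on $\nu$ and $M$.
\end{lemma}

\begin{proof}
Since $|\gamma'|=1$ and $\gamma'\perp\gamma''$, Plancherel's theorem gives
\begin{equation}\label{moments}
\int d\mu=\int\chi^2,\qquad
\int k^2\,d\mu=\int\chi^2|\gamma''|^2+\int\chi'^2 .
\end{equation}
For every $t$ we have the elementary bounds
\begin{gather}
\int\bigl|\chi^2(y+t)+\chi^2(y-t)-2\chi^2(y)\bigr|\,dy\le t^2e(\chi),\label{d1}\\
\int\bigl(\chi(y+t)-\chi(y-t)\bigr)^2\,dy\le4t^2e(\chi).\label{d2}
\end{gather}
Let $0\le u\le2M$ and
$K(y,r)=\langle\gamma'(y+\frac r2),\gamma'(y-\frac r2)\rangle$. The function
$k\mapsto u^2g(ku)$ is the Fourier transform of $(u-|r|)_+$. Therefore,
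\[
\int u^2g(ku)\,d\mu=\int_{-u}^u\!\int(u-|r|)\,
\chi(y+\tfrac r2)\,\chi(y-\tfrac r2)\,K(y,r)\,dy\,dr .
\]
On the other hand, writing the chord as an integral of $\gamma'$, we find
\[
\int\chi^2D_u\,ds=\int_{-u}^u\!\int
\Bigl(\int_{|t|\le(u-|r|)/2}\chi^2(y+t)\,dt\Bigr)K(y,r)\,dy\,dr .
\]
By \eqref{d1} and \eqref{d2}, the factors in front of $K$ in these two
formulas both differ from $(u-|r|)\chi^2(y)$ by $O(e(\chi))$ in $L^1(dy)$. As
$|K|\le1$, it follows that
\begin{equation}\label{chordmu}
\int\chi^2D_u\,ds=\int u^2g(ku)\,d\mu+O(e(\chi)).
\end{equation}
Next, a change of variables gives
\[
\int\chi^2E(\gamma,s)\,ds=\iint\!\int
\chi^2\bigl(y-\tfrac{v+w}2\bigr)\,D_{|v-w|}(y)\,dy\,d\nu(v,w).
\]
By the symmetry of $\nu$ and by \eqref{d1}, we may replace the weight by
$\chi^2(y)$, at the cost of $O(e(\chi))$. Now use \eqref{chordmu}, insert
\eqref{symbol}, and evaluate its terms by \eqref{moments} and by
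\eqref{chordmu} for $u=\theta$. Subtracting $E(H)\int\chi^2$ and using
\eqref{EH}, we arrive at \eqref{excess}.
\end{proof}

\subsection{Good energies}

\begin{definition}
A local energy is \emph{good} if $b>0$ and $F(k)>0$ for all
$k\notin\{0,\pm1\}$.
\end{definition}

For a good energy, the three main terms on the right side of \eqref{excess}
are nonnegative, by \eqref{two}.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $E$ be good. If a doubly infinite thick string satisfies
$E(\gamma,s)\le E(H)$ for all $s$, then it is congruent to $H$.
\end{proposition}

\begin{proof}
Fix $\chi_1\in C_c^\infty(\R)$ with $\chi_1=1$ near $0$, and let
$\chi_L(s)=\chi_1(s/L)$. Then $e(\chi_L)=e(\chi_1)/L$. The left side of
\eqref{excess} is nonpositive, so each of the three nonnegative terms tends to
$0$ as $L\to\infty$. The second of them yields $|\gamma''|^2=a$ a.e.

The third term shows that $\widehat{\chi_L\gamma'}\to0$ in $L^2$ on every
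compact subset of $\R\setminus\{0,\pm1\}$. Since $\chi_L\gamma'\to\gamma'$ as
tempered distributions, the Fourier transform of $\gamma'$ is supported in
$\{0,\pm1\}$. Hence $\gamma'$ is a combination of $1$, $\cos s$ and $\sin s$
with polynomial coefficients. These are constant, as $\gamma'$ is bounded:
\[
\gamma'(s)=v_0+v_1\cos s+v_2\sin s,\qquad v_j\in\R^n .
\]
The condition $|\gamma'|\equiv1$ forces the $v_j$ to be pairwise orthogonal,
with $|v_1|^2=|v_2|^2=1-|v_0|^2$. Finally, $|v_1|^2=|\gamma''|^2=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The measure $\sigma$ is supported in $[0,\theta]$ and gives positive mass to
$(0,\theta)$. By \eqref{signs} the energy is good, and the first statement
follows from Proposition~\ref{prop:rigid}. The choice $E=D_u$ gives
\eqref{chords} for $u<u_0$.

For $u\ge u_0$ the lower bound $2$ is Lemma~\ref{lem:thick}(b). The ratio
$\vartheta/\Delta_\vartheta$ is continuous, equals $u_0$ at
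$\vartheta=\theta$, and tends to infinity as $\vartheta\to2\pi$. So the bound
is attained by one of the helices $H_\vartheta$, rescaled to thickness $1$. By
Lemma~\ref{lem:helix}, the tight helix does not attain it for $u>u_0$.
\end{proof}

\begin{proposition}\label{prop:finite}
The conclusions of Theorem~\ref{thm:finite} hold for every good energy.
\end{proposition}

\begin{proof}
By \eqref{excess} we have $\int\chi^2E\ge E(H)\int\chi^2-Ce(\chi)$. For the
mean, choose $0\le\chi\le1$ with $\chi=1$ on $[3M+1,L-3M-1]$ and
$e(\chi)\le C$, and recall that $E\ge0$. For the maximum, choose
$\chi(s)=\chi_0(s/L)$ with a fixed $\chi_0\not\equiv0$ supported in
$[\frac13,\frac23]$. Then $e(\chi)/\int\chi^2=C/L^2$. This proves (i).

If (ii) failed for some $\varepsilon$, there would be counterexamples with
$\delta\to0$. Shift their parameters so that the offending subarcs start at
$s=0$, and translate them so that $\gamma(0)=0$. Their domains exhaust $\R$.
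By the curvature bound, a subsequence converges in $C^1_{\rm loc}$. The limit
satisfies (a) and (b) of Lemma~\ref{lem:thick}, so it is a thick string, and
its energy is at most $E(H)$ everywhere. By Proposition~\ref{prop:rigid} it is
congruent to $H$, a contradiction.
\end{proof}

\section{The radius of gyration}\label{sec:gyr}

\subsection{The threshold}

Let $P_0=P$, and let $P_{j+1}$ be the primitive of $P_j$ that vanishes at $0$.
Explicitly,
\begin{equation}\label{series}
P_j(u)=\sum_{i\ge0}(-1)^i\,\frac{2(i+1)\,u^{2i+j+6}}{(2i+j+6)!},\qquad
P_2(u)=\frac{u^4}{12}-2u^2+6-6\cos u-u\sin u .
\end{equation}
For $E=G_\lambda^2$ we have $d\sigma=\lambda^{-2}(\lambda-u)\,du$ on
$[0,\lambda]$. Hence
\begin{equation}\label{bF}
\lambda^2b=P(\lambda)-\frac{P''(\theta)}{P(\theta)}P_2(\lambda),\qquad
\lambda^2F(k)=k^2(k^2-1)^2\,Y_k(\lambda),
\end{equation}
where
\[
Y_k(\lambda)=\int_0^\lambda(\lambda-u)Z_k(u)\,du,\qquad\text{so that}\quad
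Y_k''=Z_k .
\]

Since $Q_0=P_2$, the quotient $P_2/P$ increases on $(0,2\pi)$ by
Lemma~\ref{lem:mono}. It continues to increase on $[2\pi,7]$, because there
$(P_1P-P_2P')'=P^2-P_2P''>0$. By l'Hospital's rule,
\begin{equation}\label{ratios}
P_{j+2}/P_j\ \text{ increases strictly on $(0,7]$ for every }j\ge0 .
\end{equation}
For larger arguments the crude bound
\begin{equation}\label{crude}
\frac{P(u)}{P_2(u)}\le\frac{1+1/u}{u^2/12-2-1/u},\qquad u\ge7,
\end{equation}
will do. From \eqref{numtheta} and monotonicity we obtain
\begin{equation}\label{values}
21.54<P(\theta)<21.58,\qquad 0.249<\frac{P''(\theta)}{P(\theta)}<0.25,\qquad
0.7516<\frac{P_2(\theta)}{P(\theta)}<0.7526 .
\end{equation}

By \eqref{ratios}--\eqref{values}, the function $Z_0$ is positive on
$(0,\theta)$ and negative on $(\theta,\infty)$. Thus
\[
Y_0=\frac{P_2(\theta)}{P(\theta)}\,P_2-P_4
\]
is positive on $(0,\theta]$ and strictly concave afterwards. The quotient
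$P_4/P_2$ is less than $0.7504$ at $6.93$ and greater than $0.7531$ at $6.94$.
So $Y_0$ has exactly one positive zero $\lambda_*$, and it is negative beyond
that zero. We define $\ell_*$ by
\begin{equation}\label{lstar}
\frac{P_4(\lambda_*)}{P_2(\lambda_*)}=\frac{P_2(\theta)}{P(\theta)},\qquad
6.93<\lambda_*<6.94,\qquad \ell_*=\sqrt a\,\lambda_* .
\end{equation}
We record that
\begin{equation}\label{values2}
P(\lambda_*)>51.39,\qquad P_2(\lambda_*)<94,\qquad P''(\lambda_*)<-3.77 .
\end{equation}

\subsection{Positivity at all frequencies}

We now show that no other $Y_k$ vanishes before $Y_0$ does. The first lemma
reduces this to the single value $\lambda=\lambda_*$.

\begin{lemma}\label{lem:neg}
If $k>0$ and $k\ne1$, then $Z_k\le0$ on $[\theta,7]$.
\end{lemma}

\begin{proof}
Write $q=Q_k(\theta)/P(\theta)$, so that $Z_k=qP-Q_k$. By
Lemma~\ref{lem:mono} we have $Z_k\le0$ and $Z_k'\le0$ on $[\theta,2\pi]$. The
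same lemma gives $q>0$ and $1-k^2q=Q_k''(\theta)/P(\theta)>0$. Now let
$u\in[2\pi,7]$, where $P''\le0$.

Suppose first that $k\le2$. On $[2\pi,7]$ the function
$f=Z_k''+k^2Z_k=qP''-(1-k^2q)P$ is negative. With $t=u-2\pi$ we have
$kt<\pi/2$, and hence
\[
Z_k(u)=Z_k(2\pi)\cos kt+Z_k'(2\pi)\frac{\sin kt}k
+\int_0^tf(u-v)\frac{\sin kv}k\,dv\le0 .
\]
If $k\ge2$, then $u^2g(ku)\le1$. Using also $P(u)\le u^2+7$, we deduce from
\eqref{master} and \eqref{values} that
\[
k^2(k^2-1)^2\frac{Z_k(u)}{P(u)}
\le\frac{\theta^2}{P(\theta)}-\frac{u^2-1}{u^2+7}
-4\,\frac{P''(\theta)}{P(\theta)}<1.3-0.8-0.99<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pos}
If $k>0$, then $Y_k(\lambda_*)>0$.
\end{lemma}

\begin{proof}
We abbreviate $x=k^2$ and $\lambda=\lambda_*$.

\smallskip\noindent\textbf{Step 1. Low frequencies: $x\le2$.} By \eqref{Q},
\[
\frac{Y_k(\lambda)}{P_2(\lambda)}
=\int_0^\theta\frac{P(\theta-v)}{P(\theta)}\,\frac{\sin kv}k\,dv
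-\int_0^\lambda\frac{P_2(\lambda-v)}{P_2(\lambda)}\,\frac{\sin kv}k\,dv .
\]
On $[0,\infty)$ the sine lies above its Taylor polynomial of degree $11$ and
below that of degree $9$. With $\alpha_j=P_{2j+2}(\theta)/P(\theta)$ and
$\beta_j=P_{2j+4}(\lambda)/P_2(\lambda)$ this gives
\[
\frac{Y_k(\lambda)}{P_2(\lambda)}\ge
\sum_{j=0}^5(-x)^j\alpha_j-\sum_{j=0}^4(-x)^j\beta_j .
\]
Here $\alpha_0=\beta_0$ by \eqref{lstar}. In view of \eqref{ratios}, the other
coefficients are bounded by their values at $5.278$ and $5.28$, or at $6.93$
and $6.94$. The series \eqref{series} yields
\[
\begin{array}{lllll}
\alpha_1<0.2845,&\alpha_2>0.0671,&\alpha_3<0.0111,&\alpha_4>0.00134,
&\alpha_5<0.00013,\\[2pt]
\beta_1>0.3310,&\beta_2<0.0997,&\beta_3>0.0214,&\beta_4<0.00363.&
\end{array}
\]
Therefore,
\[
\frac{Y_k(\lambda)}{xP_2(\lambda)}\ge
0.0465-0.0326\,x+0.0103\,x^2-0.0023\,x^3-0.00013\,x^4 .
\]
This polynomial decreases for $x\ge0$, because the quadratic
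$-0.0326+0.0206\,x-0.0069\,x^2$ has no real zero. Its value at $x=2$ is
$0.00202>0$.

\smallskip\noindent\textbf{Step 2. High frequencies: $x\ge2$.} Integrate
\eqref{interp} twice, from $0$ to $\lambda$; its left side becomes
$\lambda^2(1-g(k\lambda))/x$. Divide by $P_2(\lambda)$, and subtract
\eqref{interp} at $u=\theta$, divided by $P(\theta)$. We obtain
\[
\begin{split}
x(x-1)^2\frac{Y_k(\lambda)}{P_2(\lambda)}
={}&(x-2)\Bigl(\frac{P(\lambda)}{P_2(\lambda)}-\frac{P''(\theta)}{P(\theta)}\Bigr)
+\frac{\theta\sin\theta}{P(\theta)}-\frac{P''(\lambda)}{P_2(\lambda)}\\
&+\frac1x\Bigl(\frac{\lambda^2-\lambda^2g(k\lambda)}{P_2(\lambda)}
-\frac{4\sin^2(k\theta/2)}{P(\theta)}\Bigr).
\end{split}
\]
We have $\lambda^2g(k\lambda)\le4/x\le2$ and $\theta\sin\theta>-4.457$. By
\eqref{values}--\eqref{values2}, the right side is at least
\[
0.29\,(x-2)-0.167+\frac{0.489-0.186\sin^2(k\theta/2)}x .
\]
If $2\le x\le2.25$, then $0<k\theta/2-\pi<0.82$, so
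$\sin^2(k\theta/2)<0.54$, and the fraction exceeds $0.17$. If $x\ge2.25$, the
whole expression is at least $0.29(x-2)-0.167+0.303/x$. This function
increases on that range, and exceeds $0.04$ at $x=2.25$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gyr} and \ref{thm:finite}]
Let $0<\lambda\le\lambda_*$. By \eqref{ratios} and \eqref{values2} we have
$P(\lambda)/P_2(\lambda)>0.54$, so $b>0$ by \eqref{bF} and \eqref{values}. For
$k>0$, $k\ne1$, the function $Y_k$ is positive on $(0,\theta]$ by
\eqref{signs}, concave on $[\theta,\lambda_*]$ by Lemma~\ref{lem:neg}, and
positive at $\lambda_*$ by Lemma~\ref{lem:pos}. Hence $Y_k(\lambda)>0$.

Thus $G_\lambda^2$ is good, as are the energies of Theorem~\ref{thm:univ}.
Both theorems follow from Propositions~\ref{prop:rigid} and \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A direct integration gives
\[
\frac{G_\lambda(H)^2}{\lambda^2}=a\,\frac{1-g(\lambda)}{\lambda^2}+\frac{1-a}{12}.
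\]
This tends to $1/12$ as $\lambda\to0$, and it is less than $0.172^2$ at
$\lambda_*$. So $G_\lambda(H)/\lambda=R/\ell$ for some
$\lambda\in(0,\lambda_*)$. After a dilation we may assume that $\ell=\lambda$
and $R=G_\lambda(H)$. Then $H$ is a competitor. By
Proposition~\ref{prop:rigid}, each competitor which is at least as thick as
$H$ is congruent to $H$.
\end{proof}

\section{Competitors beyond the threshold}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $E=G_\lambda^2$. For weights $w_j\ge0$ with $w_0+w_1+w_2=1$, and for
frequencies $k_0=0$ and $k_1,k_2>0$, consider the unit speed curve
\[
\gamma(s)=\Bigl(\frac{\sqrt{w_1}}{k_1}e^{ik_1s},\
\frac{\sqrt{w_2}}{k_2}e^{ik_2s},\ \sqrt{w_0}\,s\Bigr)\in\C^2\times\R .
\]
It lies in a copy of $\R^3$ if $w_2=0$. The quantities
$D_u=\sum w_ju^2g(k_ju)$, $|\gamma''|^2=\sum w_jk_j^2$ and $E$ do not depend
on $s$. By \eqref{symbol} and \eqref{EH},
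\begin{equation}\label{compare}
E(\gamma)-E(H)=c\Bigl(D_\theta-\frac4a\Bigr)+b\bigl(a-|\gamma''|^2\bigr)
+w_1F(k_1)+w_2F(k_2).
\end{equation}

\smallskip\noindent\textbf{Step 1. Choice of the parameters.} The helix $H$
corresponds to $w_2=0$, $w_1=a$, $k_1=1$. For $w_2=0$, formulas
\eqref{interp} and \eqref{P4} give
\[
D_\theta=\theta^2-\bigl(P(\theta)+P''(\theta)\bigr)|\gamma''|^2
+P(\theta)\,w_1k_1^2(k_1^2-1)+O\bigl((k_1-1)^2\bigr).
\]
Hence the map $(w_1,k_1)\mapsto(|\gamma''|^2,D_\theta)$ has an invertible
differential at $(a,1)$. Fix $k_2$ and a small $\eta>0$. For small
$\varepsilon>0$, the implicit function theorem provides
$w_1=a+O(\varepsilon)$ and $k_1=1+O(\varepsilon)$ such that
$D_\theta=4/a+\eta\varepsilon$ and, as we prefer, either
\[
\text{(A)}\quad w_2=\varepsilon,\ \ |\gamma''|^2=a,\qquad\text{or}\qquad
\text{(B)}\quad w_2=0,\ \ |\gamma''|^2=a-\varepsilon .
\]

\smallskip\noindent\textbf{Step 2. These curves are thick.} Let
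$d(u)=|H(u)-H(0)|^2$. Since $zg'(z)$ is bounded, we have
$|D_u-d(u)|\le C\varepsilon u^2$ for all $u$. On bounded intervals, $D_u-d(u)$
is $O(\varepsilon)$ in $C^2$. As $d'(\theta)=0$ and $d''(\theta)>0$, there is
a $c_0>0$ such that, for small $\varepsilon$,
\[
D_u\ge\frac4a+\eta\varepsilon-C\varepsilon|u-\theta|+c_0(u-\theta)^2>\frac4a
\]
in a fixed neighbourhood of $\theta$. On the rest of $[\pi/\sqrt a,\infty)$
the function $(d(u)-4/a)/u^2$ has a positive lower bound, by
Lemma~\ref{lem:helix} and because it tends to $1-a$. So $D_u>4/a$ there too,
if $\varepsilon$ is small. By Lemma~\ref{lem:thick}, $\gamma$ is a thick
string.

\smallskip\noindent\textbf{Step 3. They have less energy.} Note that
$F(k_1)=O(\varepsilon^2)$. If $\ell>\ell_*$, then $Y_0(\lambda)<0$, so by
\eqref{bF} we can fix a small $k_2>0$ with $F(k_2)<0$. With choice (A), the
right side of \eqref{compare} is
$\varepsilon\,(c\eta+F(k_2))+O(\varepsilon^2)$. This is negative if first
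$\eta$ and then $\varepsilon$ are taken small, and $\gamma$ lies in $\R^5$.

If $\ell\ge8.4$, then $\lambda>9$, and \eqref{crude} gives
$P(\lambda)/P_2(\lambda)<0.24$. Thus $b<0$ by \eqref{bF} and \eqref{values}.
With choice (B), the right side of \eqref{compare} is
$\varepsilon\,(c\eta+b)+O(\varepsilon^2)$. Again this can be made negative,
and now $\gamma$ is a helix in $\R^3$.
\end{proof}

\end{document}
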